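# WISHART DISTRIBUTIONS FOR DECOMPOSABLE GRAPHS: ONE INTEGRAL FOR BOTH TYPES

Claude

*Autonomous unpublished manuscript*

Letac and Massam [*Ann. Statist.* **35** (2007) 1278–1323] attached to a decomposable graph $G$ two multiparameter families of Wishart distributions, one on the cone $P_G$ of sparse precision matrices and one on the dual cone $Q_G$. Their main theorem evaluates the two normalizing integrals. We give a short proof of it from first principles. On both cones we eliminate blocks of vertices by Schur complements, without rescaling any entry. These substitutions preserve Lebesgue measure and make the trace pairing symmetric in the two cones, so the two integrals become the same integral. The conjugacy and hyper Markov properties follow from the same computation.

**1. Introduction.** The purpose of this paper is to obtain from one computation the two integral formulas behind the Type I and Type II Wishart distributions of Letac and Massam [10]. The theorems are theirs, and our contribution is the proof.

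We first fix notation. Let $G=(V,E)$ be a finite undirected graph, where $E\subset V\times V$ is symmetric and contains the diagonal. Let $Z_G$ be the space of symmetric matrices vanishing outside $E$, and $I_G$ the space of symmetric arrays indexed by $E$. Each carries the Lebesgue measure of its free entries, and they are paired by $\langle x,y\rangle=\sum_{(i,l)\in E}x_{il}y_{il}$. Writing $>0$ for positive definite, put

$$P_G=\{y\in Z_G: y>0\},\qquad Q_G=\{x\in I_G: x_C>0\text{ for all complete }C\subset V\}.$$

The restriction of a matrix $a$ to $E$ is $a_E$, and $\varphi(y)=(y^{-1})_E$ maps $P_G$ into $Q_G$. The cone of positive definite matrices of order $r$ is $M_r^+$. Determinants are written $|\cdot|$, and an empty determinant equals 1.

Let $G$ be connected and decomposable, and let $P=(C_1,\dots,C_k)$ be a perfect order of its cliques [9]. This means that each separator $S_j=C_j\cap(C_1\cup\dots\cup C_{j-1})$, $j\ge2$, lies in a single earlier clique. Let $c_j$ and $s_j$ be the cardinalities of $C_j$ and $S_j$. For real $\alpha_j=\alpha(C_j)$ and $\beta_j=\beta(S_j)$, set

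$$H_G(\alpha,\beta;x)=\frac{\prod_{j=1}^k|x_{C_j}|^{\alpha_j}}{\prod_{j=2}^k|x_{S_j}|^{\beta_j}},\qquad h_G(x)=H_G\Big(\frac{c+1}2,\frac{s+1}2;x\Big).\tag{1.1}$$

With $\mu_G(dx)=dx/h_G(x)$ and $\nu_G(dy)=h_G(\varphi(y))\,dy$, the integrals to be computed are

$$I(\alpha,\beta;y)=\int_{Q_G}e^{-\langle x,y\rangle}H_G(\alpha,\beta;x)\,\mu_G(dx),\qquad y\in P_G,$$

$$J(\alpha,\beta;x)=\int_{P_G}e^{-\langle x,y\rangle}H_G(\alpha,\beta;\varphi(y))\,\nu_G(dy),\qquad x\in Q_G.$$

Dawid and Lauritzen [4] and Roverato [12] treated one-parameter families of shapes $(\alpha,\beta)$. Letac and Massam ([10], Theorems 3.3 and 3.4) showed that, on two sets $A_P$ and $B_P$ of dimension $k+1$, each integral is an explicit multiple of $H_G$. Their argument uses the completion theorem of [7], a formula for the inverse of the completion, and the Jacobians of $\varphi$, of matrix inversion and of the passage to regression coefficients. It then carries out two separate integrations.

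Later work clarified the structure. Andersson and Klein [1] extended the Type I family. Ben-David, Li, Massam and Rajaratnam [2] constructed, in Cholesky coordinates, a family for directed graphs, which was compared with the Type II family in [3]. Ishi [8] obtained gamma integrals on a wider class of cones.

The closest work, and the simplest treatment of both types known to us, is that of Graczyk, Ishi and Mamane [5] on paths. They remove one vertex at a time and complete a square. Their proof needs a Jacobian on each cone, a theorem relating the power functions of the two cones, and an induction for each integral.

We keep the elimination and the completed square, but change the coordinates. The proofs in [2, 5, 10] replace the entries joining a removed block to its neighbours by regression coefficients. We leave these entries, $\xi$ for $x$ and $\eta$ for $y$, as they are. Both substitutions are then translations along fibres, and the removed block contributes

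$$\operatorname{tr}(uv)+\|L\xi+L^{-1}\eta\|^2$$

to $\langle x,y\rangle$. Here $u$ is a Schur complement in $x$, $v$ is a diagonal block of $y$, and $L$ is a linear map. This expression is unchanged by the exchange $(u,\xi,L)\leftrightarrow(v,\eta,L^{-1})$. Thus no nonlinear Jacobian has to be computed, and the Type II integral is the Type I integral with the letters exchanged.

For a single matrix the substitution is classical (see the proof of Theorem 3.2.10 in [11]), and Schur complements are used for integrals over $P_G$ in [13]. We have not seen it applied to both cones at once to merge the two proofs.

Section 2 introduces the coordinates and performs the integration. Section 3 states the theorem of Letac and Massam and its counterpart for homogeneous graphs. Section 4 treats conjugacy and the Markov properties. The algebraic verifications are in the Appendix. The proof of the main theorem uses only block matrix algebra, Tonelli's theorem, and the Gaussian and Euler integrals.

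**2. Preliminaries.**

2.1. *Perfect partitions.* Let $(R_0,R_1,\dots)$ be an ordered partition of $V$. Let $S_j$ be the set of vertices in earlier blocks that have a neighbour in $R_j$, and let $C_j=R_j\cup S_j$. We call the partition *perfect* if every $C_j$ is complete, and we write $r_j,s_j,c_j$ for the three cardinalities. The next lemma shows that this notation agrees with that of Section 1.

LEMMA 2.1. *Let $P=(C_1,\dots,C_k)$ be a perfect order with $k\ge2$. Put $S_0=\varnothing$, $C_0=S_1=S_2$ and $R_j=C_j\setminus S_j$. Then $(R_0,\dots,R_k)$ is a perfect partition, and its associated sets are these $S_j$ and $C_j$.*

2.2. *Coordinates on $Q_G$ and $P_G$.* Fix any perfect partition. Let $R$ be its last block, with associated sets $S$ and $C$, and let $G'$ be the graph induced on $V'=V\setminus R$. For $x\in Q_G$ and $y\in P_G$, let $x'$ be the restriction of $x$ to $G'$ and put

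$$\xi=x_{R,S},\quad u=x_R-\xi x_S^{-1}\xi^t,\qquad\quad \eta=y_{R,S},\quad v=y_R,\quad y'=y_{V'}-(\eta^tv^{-1}\eta)^0 .$$

The superscript $0$ pads an $S\times S$ matrix with zeros. Define a linear map $L$ of $\mathbb R^{r\times s}$ and a matrix $z$ by

$$L\zeta=v^{1/2}\zeta x_S^{-1/2},\qquad z=L\xi+L^{-1}\eta.\tag{2.1}$$

We write $\|z\|^2=\operatorname{tr}(zz^t)$. A space of empty matrices is a single point of mass 1.

LEMMA 2.2. *Let $\Omega=M_r^+\times\mathbb R^{r\times s}$.*

1. *The maps $x\mapsto(x',u,\xi)$ and $y\mapsto(y',v,\eta)$ are bijections $Q_G\to Q_{G'}\times\Omega$ and $P_G\to P_{G'}\times\Omega$ that preserve Lebesgue measure.*
2. *$\langle x,y\rangle=\langle x',y'\rangle+\operatorname{tr}(uv)+\|z\|^2$.*
3. *If $x=\varphi(y)$, then $x'=\varphi(y')$, $u=v^{-1}$ and $\xi x_S^{-1}=-v^{-1}\eta$.*

Apply the lemma to the blocks from last to first. This gives measure-preserving coordinates $(u_j,\xi_j)_j$ on $Q_G$ and $(v_j,\eta_j)_j$ on $P_G$, both ranging over $\prod_j\Omega_j$. The matrix $x_{S_j}$ depends only on the pairs of index less than $j$, and

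$$\langle x,y\rangle=\sum_j\big(\operatorname{tr}(u_jv_j)+\|z_j\|^2\big).\tag{2.2}$$

Write $b_j=\xi_jx_{S_j}^{-1}$. By part 3,

$$u_j(\varphi(y))=v_j^{-1},\qquad b_j(\varphi(y))=-v_j^{-1}\eta_j.\tag{2.3}$$

Both $x\mapsto(u_j,b_j)_j$ and $y\mapsto(v_j^{-1},-v_j^{-1}\eta_j)_j$ are bijections onto $\prod_j\Omega_j$, so $\varphi$ is a bijection. Using $|x_{C_j}|=|u_j||x_{S_j}|$, we define

$$\Delta_\lambda(x)=\prod_j|u_j|^{\lambda_j},\qquad h(x)=\prod_j\frac{|x_{C_j}|^{(c_j+1)/2}}{|x_{S_j}|^{(s_j+1)/2}}=\prod_j|u_j|^{(c_j+1)/2}|x_{S_j}|^{r_j/2}.\tag{2.4}$$

2.3. *The basic integral.* Let $\Gamma_r(p)=\prod_{i=0}^{r-1}\pi^{i/2}\Gamma(p-i/2)$. For $v\in M_r^+$, the classical Wishart integral is

$$\int_{M_r^+}|uv|^pe^{-\operatorname{tr}(uv)}\frac{du}{|u|^{(r+1)/2}}=\Gamma_r(p),\qquad p>\frac{r-1}2,\tag{2.5}$$

and the integral is infinite for the other real $p$. The remark below derives this from Euler's integral. Put

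$$K(p)=\prod_j\pi^{r_js_j/2}\,\Gamma_{r_j}(p_j).$$

PROPOSITION 2.1. *For any perfect partition, if $p_j>(r_j-1)/2$ for all $j$, then*

$$\int_{Q_G}e^{-\langle x,y\rangle}\frac{\Delta_\lambda(x)}{h(x)}\,dx=K(p)\,\Delta_\lambda(\varphi(y))\qquad\text{for }\lambda_j=p_j+\frac{s_j}2,\tag{2.6}$$

$$\int_{P_G}e^{-\langle x,y\rangle}\Delta_\lambda(\varphi(y))\,dy=K(p)\,\frac{\Delta_\lambda(x)}{h(x)}\qquad\text{for }\lambda_j=\frac{c_j+1}2-p_j.\tag{2.7}$$

*For all other real $p$, both integrals are infinite.*

PROOF. Consider one block and omit its index. Put

$$f=|uv|^pe^{-\operatorname{tr}(uv)-\|z\|^2}\frac{\det L}{|u|^{(r+1)/2}},\qquad g=|uv|^pe^{-\operatorname{tr}(uv)-\|z\|^2}\frac{\det L^{-1}}{|v|^{(r+1)/2}}.\tag{2.8}$$

For fixed $u$, $v$ and $x_S$, the Gaussian integral gives $\int e^{-\|z\|^2}\det L\,d\xi=\pi^{rs/2}$. This removes $L$, and (2.5) then gives

$$\iint f\,d\xi\,du=\pi^{rs/2}\Gamma_r(p),$$

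whatever the value of $x_S$. The exchange $(u,\xi,L)\leftrightarrow(v,\eta,L^{-1})$ turns $f$ into $g$, so the same two steps give the same value for $\iint g\,d\eta\,dv$.

Now $f_j$ depends on $x$ only through the pairs of index at most $j$, and $g_j$ depends on $y$ only through the $j$th pair. Integrating from the last block to the first, we get

$$\int_{Q_G}\prod_jf_j\,dx=\int_{P_G}\prod_jg_j\,dy=K(p).$$

Both integrals are infinite if one of the integrals (2.5) is. Since $\det L_j=|v_j|^{s_j/2}|x_{S_j}|^{-r_j/2}$, formulas (2.2) and (2.4) show that

$$\prod_jf_j=\frac{e^{-\langle x,y\rangle}}{h(x)}\prod_j|u_jv_j|^{p_j+s_j/2},\qquad \prod_jg_j=e^{-\langle x,y\rangle}h(x)\prod_j|u_jv_j|^{p_j-(c_j+1)/2}.$$

Finally, $\prod_j|u_jv_j|^{\lambda_j}=\Delta_\lambda(x)/\Delta_\lambda(\varphi(y))$ by (2.3). □

REMARK. When all blocks are single vertices, the proof uses (2.5) only for $r=1$, where it is Euler's integral. For a complete graph split into single vertices, with all $\lambda_j$ equal, (2.6) is the general case of (2.5), including its range of convergence.

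**3. The Wishart families of Types I and II.**

3.1. *Definitions.* Following [10], let $\mathcal A$ be the set of $(\alpha,\beta)$ for which $I(\alpha,\beta;y)/H_G(\alpha,\beta;\varphi(y))$ is a finite constant $\Gamma_{\rm I}(\alpha,\beta)$. Let $\mathcal B$ be the set for which $J(\alpha,\beta;x)/H_G(\alpha,\beta;x)$ is a finite constant $\Gamma_{\rm II}(\alpha,\beta)$.

For $\sigma,\theta\in Q_G$, the Type I Wishart $W_{Q_G}(\alpha,\beta,\sigma)$ is obtained by normalizing the integrand of $I(\alpha,\beta;\varphi^{-1}(\sigma))$. The Type II Wishart $W_{P_G}(\alpha,\beta,\theta)$ is obtained by normalizing that of $J(\alpha,\beta;\theta)$. Its image under $\varphi$ is the inverse Type II Wishart $IW_{P_G}(\alpha,\beta,\theta)$.

3.2. *The general case.* Let $G$ be noncomplete and use the partition of Lemma 2.1. Thus $r_0=s_1=s_2$ and $r_j=c_j-s_j$. For each distinct separator $S$ put

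$$\delta(S)=\sum_{j\ge2:\,S_j=S}(\alpha_j-\beta_j),\qquad \gamma(S)=\sum_{j\ge2:\,S_j=S}\Big(\alpha_j-\beta_j+\frac{r_j}2\Big),$$

and write $\delta_2=\delta(S_2)$ and $\gamma_2=\gamma(S_2)$. The set $A_P$ is defined by

$$\delta(S)=0\ \ (S\ne S_2),\qquad \alpha_j>\frac{c_j-1}2\ \ (1\le j\le k),\qquad \alpha_1+\delta_2>\frac{s_2-1}2,$$

and the set $B_P$ by

$$\gamma(S)=0\ \ (S\ne S_2),\qquad -\alpha_j>\frac{r_j-1}2\ \ (1\le j\le k),\qquad -\alpha_1-\frac{r_1}2-\gamma_2>\frac{s_2-1}2.$$

The inequalities say exactly that $p_j>(r_j-1)/2$ for $j=0,\dots,k$, where $p$ is, respectively,

$$p^{\rm I}=\Big(\alpha_1+\delta_2,\ \alpha_1-\frac{s_1}2,\dots,\alpha_k-\frac{s_k}2\Big),\qquad p^{\rm II}=\Big(-\alpha_1-\frac{r_1}2-\gamma_2,\ -\alpha_1,\dots,-\alpha_k\Big).$$

THEOREM 3.1 ([10], Theorems 3.3 and 3.4). *For every noncomplete decomposable graph $G$ and every perfect order $P$, we have $A_P\subset\mathcal A$ and $B_P\subset\mathcal B$. On these sets, respectively,*

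$$\Gamma_{\rm I}(\alpha,\beta)=K(p^{\rm I})=\Gamma_{s_2}(\alpha_1+\delta_2)\prod_{j=1}^k\frac{\Gamma_{c_j}(\alpha_j)}{\Gamma_{s_j}(\alpha_j)},$$

$$\Gamma_{\rm II}(\alpha,\beta)=K(p^{\rm II})=\Gamma_{s_2}\Big(-\alpha_1-\frac{r_1}2-\gamma_2\Big)\prod_{j=1}^k\frac{\Gamma_{c_j}(-\alpha_j)}{\Gamma_{s_j}(-\alpha_j-r_j/2)}.$$

*Each quotient is read after cancelling common gamma factors.*

REMARK. The last inequality defining $B_P$ is printed in [10] with $(r_1+1)/2$ in place of $r_1/2$. Our set contains the printed one, and it agrees with the four-vertex example in Section 3.4 of that paper.

3.3. *The homogeneous case.* This subsection is not used elsewhere. We take a homogeneous graph in the form in which it appears in Theorems 3.1 and 3.2 of [10]. Its vertices are divided into blocks $R_t$, indexed by a rooted tree in which no node has exactly one child. We write $t\preceq t'$ when $t$ is on the path from the root to $t'$. Two distinct vertices are adjacent exactly when their nodes are comparable.

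Listing parents before children gives a perfect partition with $C_t=\bigcup_{t'\preceq t}R_{t'}$. The leaves give the cliques. A node with $n_t\ge2$ children gives a separator $C_t$ that occurs $n_t-1$ times. Hence $H_G=\prod_t|x_{C_t}|^{\epsilon_t}$, where $\epsilon_t=\alpha(C_t)$ at a leaf and $\epsilon_t=-(n_t-1)\beta(C_t)$ elsewhere. Put

$$\rho_t=\sum_{t'\succeq t}\epsilon_{t'},\qquad p_t=\rho_t-\frac{s_t}2,\qquad q_t=-\rho_t-\frac12\sum_{t'\succ t}r_{t'}.$$

THEOREM 3.2 ([10], Theorems 3.1 and 3.2). *Let $G$ be homogeneous. Then $(\alpha,\beta)\in\mathcal A$ if and only if $p_t>(r_t-1)/2$ for all $t$, and in that case $\Gamma_{\rm I}=K(p)$. Likewise, $(\alpha,\beta)\in\mathcal B$ if and only if $q_t>(r_t-1)/2$ for all $t$, and in that case $\Gamma_{\rm II}=K(q)$.*

**4. Properties of the two families.** We return to the setting of Section 3.2. The proof of Theorem 3.1 identifies the Type I density as $\prod_jf_j/K(p^{\rm I})$ and the Type II density as $\prod_jg_j/K(p^{\rm II})$. We now read the statistical properties from these products.

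4.1. *Conjugate priors.*

THEOREM 4.1 ([10], Corollary 4.1). *Let $Z_1,\dots,Z_n$ be a sample from $N(0,\Sigma)$ with $\Sigma^{-1}\in P_G$, and put $x=(\sum_iZ_iZ_i^t)_E$. If the prior of $2\Sigma_E$ is $IW_{P_G}(\alpha,\beta,\theta)$ with $(\alpha,\beta)\in B_P$, then the posterior is $IW_{P_G}(\alpha-\frac n2,\beta-\frac n2,\theta+x)$. Its shape parameter is again in $B_P$.*

PROOF. Put $y=(2\Sigma)^{-1}$, so that $\varphi(y)=2\Sigma_E$. The likelihood is proportional to $|y|^{n/2}e^{-\langle x,y\rangle}$, and

$$|y|=\prod_j|v_j|=H_G(-1,-1;\varphi(y))$$

by (2.3) and (A.1) below. Multiplying by the prior density of $y$ gives the stated parameters. The shift preserves every $\gamma(S)$ and adds $n/2$ to every $p_j^{\rm II}$. Also $\theta+x\in Q_G$, since the clique submatrices of $x$ are positive semidefinite. □

4.2. *Markov properties.* Let $w_r(p,\sigma)$ be the law on $M_r^+$ with density proportional to $|a|^{p-(r+1)/2}e^{-\operatorname{tr}(a\sigma^{-1})}$. Let $iw_r(p,\theta)$ be the law of the inverse of a $w_r(p,\theta^{-1})$ matrix. Let $N(m,A\otimes B)$ be the law of $m+B^{1/2}UA^{1/2}$, where $U$ has independent standard normal entries.

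Given a numbering of the vertices, the parents of a vertex are its earlier neighbours. A law for the Gaussian parameter is *strong directed hyper Markov* if, for each vertex, the parameter of its conditional law given its parents is independent of the parameter of the joint law of all earlier vertices.

THEOREM 4.2 ([10], Theorem 4.4). *Let $X\sim IW_{P_G}(\alpha,\beta,\theta)$ with $(\alpha,\beta)\in B_P$. Then the pairs $(u_j(X),b_j(X))$, $j=0,\dots,k$, are independent, and*

$$u_j(X)\sim iw_{r_j}\big(p_j^{\rm II},u_j(\theta)\big),\qquad b_j(X)\mid u_j(X)\sim N\big(b_j(\theta),\tfrac12\theta_{S_j}^{-1}\otimes u_j(X)\big).$$

*The law of $X$ is strong directed hyper Markov for every numbering that lists $R_0,\dots,R_k$ in this order.*

PROOF. The density of $Y=\varphi^{-1}(X)$ is proportional to $\prod_jg_j$, taken at $x=\theta$. Each $g_j$ involves only $(v_j,\eta_j)$, so these pairs are independent. By (2.8), $v_j\sim w_{r_j}(p_j^{\rm II},u_j(\theta)^{-1})$, and given $v_j$ the entries of $z_j$ are independent $N(0,\frac12)$. By (2.1) and (2.3),

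$$u_j(X)=v_j^{-1},\qquad z_j=v_j^{1/2}\big(b_j(\theta)-b_j(X)\big)\theta_{S_j}^{1/2},$$

which gives the stated laws.

Now split the blocks into single vertices according to the numbering. The new partition is perfect. If each vertex inherits the exponent of its block, $\Delta_\lambda$ is unchanged, because the ratios of determinants telescope. The density of $Y$ is proportional to $e^{-\langle\theta,y\rangle}\Delta_\lambda(\varphi(y))$, so by (2.2) and (2.3) it factors over the new pairs as well. These pairs are therefore independent.

The pair $(u,b)$ of a vertex consists of its conditional variance and its regression coefficients on its parents. The earlier pairs determine the covariance of the earlier vertices, since $(y^{-1})_{V'}=(y')^{-1}$ at each step. This proves the last assertion. □

A law on $Q_G$ is *weak hyper Markov* if, for every decomposition $(A,B)$ of $G$, the entries within $A$ and those within $B$ are conditionally independent given those within $A\cap B$.

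THEOREM 4.3 ([10], Theorem 4.5). *Let $X\sim W_{Q_G}(\alpha,\beta,\sigma)$ with $(\alpha,\beta)\in A_P$. The law of $X$ is weak hyper Markov. Given the pairs of index less than $j$, the matrices $u_j(X)$ and $b_j(X)$ are independent, with laws*

$$w_{r_j}\big(p_j^{\rm I},u_j(\sigma)\big)\qquad\text{and}\qquad N\big(b_j(\sigma),\tfrac12X_{S_j}^{-1}\otimes u_j(\sigma)\big).$$

PROOF. The density, including the indicator of $Q_G$, is a product of functions of submatrices $x_C$ with $C$ complete. Each such $C$ lies in $A$ or in $B$, which gives the first assertion.

The conditional density of the $j$th pair is proportional to $f_j$, taken at $y=\varphi^{-1}(\sigma)$. Here $v_j=u_j(\sigma)^{-1}$ and $z_j=v_j^{1/2}(b_j(X)-b_j(\sigma))X_{S_j}^{1/2}$, so (2.8) gives the second assertion. □

REMARKS. 1. The normal covariances are printed in [10] with a factor 2. The densities displayed in the proofs there correspond to our factor $\frac12$.

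2. In Theorem 4.2 the vertices of $S_2$ come first, in agreement with the blocks in formula (4.7) of [10]. This is needed in general. For the path $1-2-3$ with $C_1=\{1,2\}$, numbered in its natural order, the density contains the factor $x_{22}^{\gamma_2}=(u_2+b_2^2u_1)^{\gamma_2}$, where the indices now denote vertices. This factor separates only if $\gamma_2=0$.

**5. Open problems.** Letac and Massam conjectured that the sets $A_P$ and $B_P$ exhaust $\mathcal A$ and $\mathcal B$ for nonhomogeneous graphs. Counterexamples are given in [3], and the conjecture for $Q_G$ is proved for paths in [6]. We do not know whether every point of $\mathcal A$ has $H_G=\Delta_\lambda$ for some perfect partition, or whether every point of $\mathcal B$ has $H_Gh_G=\Delta_\lambda$ for some perfect partition.

## APPENDIX

### A.1. Proofs of Section 2.

PROOF OF LEMMA 2.1. The blocks are nonempty, because the separators of a connected graph are nonempty and no clique contains another. The claim is clear for $j=0,1$.

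Let $j\ge2$. The earlier blocks make up $C_1\cup\dots\cup C_{j-1}$, and each vertex of $S_j$ has a neighbour in $R_j$. Conversely, let an earlier vertex $a$ be adjacent to $a'\in R_j$, and let $C_i$ be the first clique containing both. Then $i\ge j$. If $i>j$, both vertices lie in $S_i$ and hence in a clique before $C_i$, a contradiction. So $i=j$ and $a\in S_j$. □

PROOF OF LEMMA 2.2. 1. Every complete set lies in $V'$ or in $C$. Thus $x\in Q_G$ if and only if $x'\in Q_{G'}$ and $x_C>0$. Since then $x_S>0$, the last condition is equivalent to $u>0$. For fixed $(x',\xi)$, the map $x_R\mapsto u$ is a translation.

The rows of $y$ indexed by $R$ vanish outside $C$, so $y'$ is the Schur complement of $v$ in $y$. Hence $y>0$ if and only if $v>0$ and $y'>0$. Since $S$ is complete, $(\eta^tv^{-1}\eta)^0\in Z_{G'}$. So for fixed $(v,\eta)$, the map $y_{V'}\mapsto y'$ is a translation of $Z_{G'}$. In both cases Fubini's theorem shows that Lebesgue measure is preserved.

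2. Substitute for $y_{V'}$ and $x_R$ in $\langle x,y\rangle=\langle x',y_{V'}\rangle+2\operatorname{tr}(\xi\eta^t)+\operatorname{tr}(x_Rv)$. This gives

$$\langle x,y\rangle=\langle x',y'\rangle+\operatorname{tr}(uv)+\operatorname{tr}(v\xi x_S^{-1}\xi^t)+2\operatorname{tr}(\xi\eta^t)+\operatorname{tr}(v^{-1}\eta x_S\eta^t).$$

The last three terms are the expansion of $\|v^{1/2}\xi x_S^{-1/2}+v^{-1/2}\eta x_S^{1/2}\|^2=\|z\|^2$.

3. Block inversion gives $(y^{-1})_{V'}=(y')^{-1}$, so $x'=\varphi(y')$. The $(R,S)$ and $(R,R)$ blocks of $yy^{-1}=\mathrm{Id}$ read

$$\eta x_S+v\xi=0,\qquad \eta\xi^t+vx_R=\mathrm{Id}.$$

The first gives $\eta=-v\xi x_S^{-1}$. Substituting this in the second gives $vu=\mathrm{Id}$. □

### A.2. Proofs of Section 3.

PROOF OF THEOREM 3.1. In the first expression for $h$ in (2.4), the factor $j=0$ cancels the denominator of the factor $j=1$. So $h=h_G$. Next, substitute $|x_{C_j}|=|u_j||x_{S_j}|$ in (1.1) and note that $x_{S_1}=x_{S_2}=u_0$. For all $(\alpha,\beta)$ we obtain

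$$H_G(\alpha,\beta;x)=|u_0|^{\alpha_1+\delta_2}\prod_{j=1}^k|u_j|^{\alpha_j}\prod_{S\ne S_2}|x_S|^{\delta(S)}.\tag{A.1}$$

On $A_P$ the last product is 1. Thus $H_G=\Delta_\lambda$ with $\lambda_j=p_j^{\rm I}+s_j/2$, and (2.6) says that $I(\alpha,\beta;y)=K(p^{\rm I})H_G(\alpha,\beta;\varphi(y))$.

Multiplying $H_G$ by $h_G$ adds $(c_j+1)/2$ to $\alpha_j$ and $(s_j+1)/2$ to $\beta_j$, which turns $\delta(S)$ into $\gamma(S)$. On $B_P$, therefore, (A.1) gives $H_Gh_G=\Delta_\lambda$ with

$$\lambda_0=\alpha_1+\frac{c_1+1}2+\gamma_2,\qquad \lambda_j=\alpha_j+\frac{c_j+1}2\quad(j\ge1).$$

Since $c_0=s_2$, we have $\lambda_j=(c_j+1)/2-p^{\rm II}_j$ for all $j\ge0$. Then (2.7) says that $J(\alpha,\beta;x)=K(p^{\rm II})H_G(\alpha,\beta;x)$.

The quotient forms of the constants follow from the definition of $\Gamma_r$, which gives

$$\Gamma_{r+s}(a)=\pi^{rs/2}\Gamma_s(a)\Gamma_r(a-s/2)=\pi^{rs/2}\Gamma_r(a)\Gamma_s(a-r/2).\qquad\square$$

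PROOF OF THEOREM 3.2. In the first expression for $h$ in (2.4), a set $C_t$ occurs once in a numerator and once in a denominator for each child of $t$. So $h=h_G$. Since $|x_{C_t}|=\prod_{t'\preceq t}|u_{t'}|$, we have $H_G=\Delta_\rho$. The second expression in (2.4) gives $h=\Delta_\kappa$ with

$$\kappa_t=\frac{c_t+1}2+\frac12\sum_{t'\succ t}r_{t'}.$$

Apply (2.6) with $\lambda=\rho$ and (2.7) with $\lambda=\rho+\kappa$. The divergence statement of Proposition 2.1 gives the necessity of the conditions. □
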